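\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Topograph series as Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Sullivan evaluated two infinite series over the vertices of a topograph of square discriminant, extending class number formulas of Hurwitz and of Duke, Imamo\=glu and T\'oth. We give a short calculus proof of both evaluations. In a suitable coordinate the series reduce to midpoint Riemann sums for the logarithm, and the special functions in the answer measure the difference between a sum and an integral along a lake. The same argument covers positive non-square discriminants.
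\end{abstract}

\section{Introduction}

Let $Q(x,y)=ax^2+bxy+cy^2$ have integer coefficients and discriminant $D=b^2-4ac>0$. Its \emph{topograph} $\T$, introduced by Conway in \cite{con97}, is a labeled planar tree. The regions are the primitive vectors of $\Z^2$, taken up to sign, the edges are the bases $\{u,v\}$, and the vertices are the triples $\{u,v,u+v\}$. The region $u$ has label $Q(u)$. The edge $\{u,v\}$, directed towards the vertex $\{u,v,u+v\}$, has label $Q(u+v)-Q(u)-Q(v)$, and reversing its direction changes the sign. A region labeled $0$ is a \emph{lake}, and the edges separating positive regions from negative ones form the \emph{river}.

Following \cite{os}, form $\T_\star$ by changing the label of each river edge to $\sqrt D$, where the edge is directed with its positive region on the left. Let $V$ be a vertex that is not on a lake, and let $e,f,g$ be the labels in $\T_\star$ of the edges directed out of $V$. The summands we study are
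\[
\tau_1(V):=\frac{D^{3/2}}{|efg|},\qquad
\tau_2(V):=\frac{D^{5/2}|e+f+g|}{|efg|^2}+\frac{D^{9/2}}{3|efg|^3}.
\]
They come from the class number series of Duke, Imamo\=glu and T\'oth \cite{dit}, which are indefinite versions of those of Hurwitz \cite{hur}. The main goal of \cite{os} is to sum them when $D=m^2$. In this case there are two lakes, and the labels of the regions bordering each lake make up a congruence class mod $m$. For $j=1,2$ and $\theta\in\R$ put
\begin{gather*}
W_j(\theta):=2\Re\int_0^\infty\frac{w_j(y)\,dy}{e^{\pi(y+2i\theta)}-1},\\
w_1(y):=\frac{y}{y^2+1},\qquad w_2(y):=\frac{y(3y^4+5y^2+6)}{(y^2+1)^3}.
\end{gather*}

\begin{theorem}[{\cite[Thms.~9.4, 9.6]{os}}]\label{main}
Let $\T$ be any topograph of discriminant $m^2$ with $m\geqslant1$, and let $r$ and $s$ be the classes mod $m$ bordering its two lakes. Put $\delta=1$ if the lakes are adjacent and $\delta=0$ otherwise. Then, summing over all vertices $V$ that are not on a lake,
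\begin{align}
W_1\Bigl(\frac rm\Bigr)+W_1\Bigl(\frac sm\Bigr)+\sum_V\tau_1(V)
&=2\log\Bigl(\frac{m}{2\gcd(m,r)}\Bigr)+2\delta,\label{one}\\
\frac{W_2(\frac rm)+W_2(\frac sm)+1}{3}+\sum_V\tau_2(V)
&=2\log\Bigl(\frac{m}{2\gcd(m,r)}\Bigr)+\frac83\delta.\label{two}
\end{align}
\end{theorem}

In \cite{os} the corrections $2$ and $8/3$ are stated only for $m=1$. They are also needed for the multiples $mxy$ of that form, since scaling changes no other term.

\medskip\noindent
{\bf Earlier work.} The proof in \cite{os} starts from two Poincar\'e series evaluated in \cite{dit}. It integrates them along a geodesic truncated by scaled Ford circles and computes the unfolded integrals case by case.

The closest work to ours is Kalinin's more elementary approach. He observed in \cite{kal1} that $\tau_1$ telescopes, and summed it over half of a topograph using the addition law for $\operatorname{arctanh}$ and an estimate for the boundary terms. For square discriminants this led him to a formula for $W_1$ in terms of the digamma function, containing further terms that were seen in examples to collapse to $\log4$. He proved the collapsed formula separately in \cite{kal2}, by computing the Fourier coefficients of both sides with exponential and cosine integrals. It is noted there that it was not clear how to treat $W_2$ by telescoping.

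We use Kalinin's telescoping idea. Related sums over Farey intervals appear in work of Hata \cite{hata} and in \cite{kal3,kal4}, and the interpretation of such series as areas goes back to \cite{hur}. Our simplification comes from the next two observations.

\medskip\noindent
{\bf Edges as intervals.} In Section \ref{int} the edges become intervals on a line with coordinate $\rho$. Away from the river and lakes, the number $\sqrt D/|e|$ attached to an edge with label $e$ is exactly the midpoint rule for $\int d\rho/(2|\rho|)$ on its interval. So convergence needs only the Riemann integrability of a continuous function. The intervals leaving the river and lakes lie end to end, and the logarithm in Theorem \ref{main} is read off from the end points. No addition law or separate evaluation of a river sum is required.

\medskip\noindent
{\bf Sums along a lake.} In Section \ref{w} the partial fractions of $\coth$ turn $W_1$ and $W_2$ directly into the sums that occur along a lake, without Fourier series or further special functions.

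\medskip
Section \ref{ser} combines these to prove \eqref{one} and \eqref{two} together. We use no results from \cite{os}, \cite{dit} or Kalinin's papers.

\section{Topographs and intervals}\label{int}

\subsection{Setup}
Factor $Q=LM$ into real linear forms, and give the region $u$ the \emph{coordinate}
\[
\rho(u):=L(u)/M(u)\in\R\cup\{\infty\}.
\]
A lake has coordinate $0$ or $\infty$. For every other region, the coordinate and the label have the same sign.

Take an edge $\{u,v\}$ whose regions have finite coordinates, and choose signs so that $M(u)>0$ and $M(v)>0$. We identify this edge with the closed interval $I$ between $\rho(u)$ and $\rho(v)$. The mediant $\rho(u+v)$ lies inside $I$, so the vertex $\{u,v,u+v\}$ \emph{splits} $I$ into two intervals $I'$ and $I''$, which are its other two edges. Repeated splitting runs through all the vertices on this side of the edge, and we call these the \emph{branch} $\B_I$.

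After $n$ rounds of splitting we have a partition $P_n$ of $I$ into $2^n$ intervals. This is the Stern--Brocot construction, in which every primitive positive combination of $u$ and $v$ eventually appears. The division points are therefore dense in $I$, and the mesh of $P_n$ tends to $0$.

Write $Q$ in the basis $u,v$ as $ax^2+bxy+cy^2$, so that $a=Q(u)$, $c=Q(v)$ and $b$ is the label of $I$ directed into its branch. Then
\begin{equation}\label{label}
b=M(u)M(v)\bigl(\rho(u)+\rho(v)\bigr),\qquad
\sqrt D=\sqrt{b^2-4ac}=M(u)M(v)\bigl|\rho(u)-\rho(v)\bigr|.
\end{equation}
Call $I$ \emph{dry} if $0\notin I$. In that case $a$, $b$ and $c$ all have the sign of the points of $I$, and
\begin{equation}\label{mid}
x_I:=\frac{\sqrt D}{|b|}=\left|\frac{\rho(u)-\rho(v)}{\rho(u)+\rho(v)}\right|
=\frac{\text{length of }I}{2\,|\text{midpoint of }I|}.
\end{equation}
This is the midpoint approximation to
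\[
\mu(I):=\int_I\frac{d\rho}{2|\rho|}.
\]

\subsection{Summing over a branch}
Set $\phi_1(x):=x$ and $\phi_2(x):=x+x^3/3$. For $j=1$, part (i) of the next result is equivalent to the edge label formula in \cite[Thm.~6]{kal1}. Identities of the type \eqref{newton} appear in \cite[Sect.~2.1]{kal1}.

\begin{prop}\label{branch}
Let $j=1$ or $2$.
\begin{enumerate}
\item For every dry interval $I$ we have $\sum_{V\in\B_I}\tau_j(V)=\mu(I)-\phi_j(x_I)$.
\item A river vertex that is not on a lake has exactly one dry edge $I$. The sum of $\tau_j$ over this vertex and $\B_I$ is $\mu(I)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $V$ split $I$ into $I'$ and $I''$. The labels directed out of $V$ are $-b$, $b+2a$ and $b+2c$. After division by $\operatorname{sgn}(b)\sqrt D$ they become
\[
e=-1/x_I,\qquad f=1/x_{I'},\qquad g=1/x_{I''},
\]
with $ef+fg+ge=(4ac-b^2)/D=-1$ and $e+f+g>0$. Put $\tau:=\tau_1(V)=-1/(efg)$. Writing power sums in terms of elementary symmetric functions gives
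\begin{equation}\label{newton}
\frac1e+\frac1f+\frac1g=\tau,\qquad
\frac1{e^3}+\frac1{f^3}+\frac1{g^3}=\tau^3+3\tau^2(e+f+g)-3\tau=3\tau_2(V)-3\tau.
\end{equation}
Hence, for both values of $j$,
\begin{equation}\label{split}
\tau_j(V)=\phi_j(x_{I'})+\phi_j(x_{I''})-\phi_j(x_I).
\end{equation}
The first $n$ rounds of splitting therefore contribute $\sum_{J\in P_n}\phi_j(x_J)-\phi_j(x_I)$. By \eqref{mid}, $\sum_{J\in P_n}x_J$ is a Riemann sum for $\mu(I)$, and so tends to $\mu(I)$. The same is true of $\sum_{J\in P_n}\phi_j(x_J)$, because $\max_J x_J\to0$ and $\phi_j(x)/x\to1$ as $x\to0$.

(ii) Exactly two of the three regions at this vertex have the same sign, and the edge $I$ between them is dry. The river enters along one of the other edges and leaves along the other. So the outward labels in $\T_\star$ are $\pm\sqrt D/x_I$, $\sqrt D$ and $-\sqrt D$, and the vertex contributes $\phi_j(x_I)$. Now add (i).
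\end{proof}

\section{The functions $W_1$ and $W_2$}\label{w}

Put $k(t):=1/(1+2|t|)$. The sums we will meet along a lake are
\begin{equation}\label{lam}
\Lambda_j(\theta):=\lim_{N\to\infty}\Biggl(\,\sum_{t\in\theta+\Z,\ |t|\leqslant N}\phi_j\bigl(k(t)\bigr)-\log(2N)\Biggr).
\end{equation}

\begin{lemma}\label{lake}
For all real $\theta$ these limits exist, with $\Lambda_1(\theta)=W_1(\theta)$ and $\Lambda_2(\theta)=W_2(\theta)/3+1/6$.
\end{lemma}

\begin{proof}
For a function $F$, and for $y>0$, write
\[
E_N(F):=\sum_{t\in\theta+\Z,\ |t|\leqslant N}F(t)-\int_{-N}^NF(t)\,dt,
\qquad p_y(t):=\frac2\pi\cdot\frac{y}{y^2+4t^2}.
\]
We have $\int_\R p_y(t)\,dt=1$. Taking real parts in Euler's expansion $\coth z=\lim_{N\to\infty}\sum_{|n|\leqslant N}(z+\pi in)^{-1}$ shows that
\[
\lim_{N\to\infty}E_N(p_y)=\Re\coth\frac{\pi(y+2i\theta)}2-1=2\Re\frac1{e^{\pi(y+2i\theta)}-1}.
\]
As $p_y$ is positive and decreases with $|t|$, comparing the sum with the integral on each side of $0$ gives $|E_N(p_y)|\leqslant2p_y(0)=4/(\pi y)$. Since $w_j(y)/y$ is integrable on $(0,\infty)$, dominated convergence and Fubini's theorem yield
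\begin{equation}\label{wk}
W_j(\theta)=\lim_{N\to\infty}E_N(K_j)\qquad\text{for}\qquad K_j(t):=\int_0^\infty w_j(y)p_y(t)\,dy.
\end{equation}
To find $K_j$, take the elementary integral
\[
\int_0^\infty\frac{y\,p_y(t)}{y^2+\lambda}\,dy=\frac1{\sqrt\lambda+2|t|}\qquad(\lambda>0)
\]
and its first two derivatives at $\lambda=1$. They show that $\int_0^\infty y\,p_y(t)(y^2+1)^{-n}\,dy$ equals $k$, $k^2/2$ and $k^2/8+k^3/4$ for $n=1,2,3$, respectively. Hence $K_1=k$, and
\[
w_2(y)=\frac{3y}{y^2+1}-\frac{y}{(y^2+1)^2}+\frac{4y}{(y^2+1)^3}
\qquad\text{gives}\qquad K_2=3k+k^3=3\phi_2(k).
\]
Insert these into \eqref{wk}, using $\int_{-N}^Nk(t)\,dt=\log(1+2N)$ and $\int_\R k(t)^3\,dt=1/2$.
\end{proof}

\section{Summing over a topograph}\label{ser}

All terms $\tau_j(V)$ are positive, so they may be grouped in any way.

\subsection{Square discriminants}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a basis of $\Z^2$ in which $(1,0)$ is the lake bordered by the class $r$, and let $r$ now denote the label of $(0,1)$. Changing the sign of $x$ if necessary, which affects no $\tau_j(V)$, we have $Q=y(mx+ry)$. Write $r/m=h/\ell$ in lowest terms, so that $\ell=m/\gcd(m,r)$, and take $M=my$. Then
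\[
\rho(x,y)=\frac{\ell x+hy}{\ell y},\qquad Q(x,y)=my^2\rho(x,y).
\]
The regions bordering the lake $\rho=\infty$ are the vectors $(x,1)$. The lake $\rho=0$ is $(-h,\ell)$, and the regions bordering it are the vectors with $\ell x+hy=1$, whose labels are $my/\ell$. Therefore a bordering region with label $mt$ has coordinate
\begin{equation}\label{shore}
\rho=t\quad\Bigl(t\in\frac rm+\Z\Bigr)\qquad\text{or}\qquad
\rho=\frac1{\ell^2t}\quad\Bigl(t\in\frac sm+\Z\Bigr)
\end{equation}
at the first or second lake, respectively. At either lake, the dry edges leaving it are indexed by the values $t\neq0$, with edge $t$ lying between the regions $t$ and $t+\operatorname{sgn}t$. By \eqref{mid} and \eqref{shore}, this edge has $x_I=k(t)$.

Start with the intervals $[t,t+1]$ for $t\in r/m+\Z$, which are all the edges leaving the first lake, and keep splitting every interval that contains $0$. Since $0$ is the coordinate of a region, it is a division point after finitely many steps, and from then on the two intervals containing it shrink to it. So the intervals left unsplit tile $\R\setminus\{0\}$. They are exactly the dry edges at the lake vertices and at the finitely many other river vertices. Every vertex off the lakes and river lies in just one of their branches.

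From this tiling, discard the lake intervals with $|t|>N$. By \eqref{shore}, the remaining ones fill out one interval on each side of $0$, with end points of the form $\pm1/(\ell^2(N+O(1)))$ and $\pm(N+O(1))$. Their values of $\mu$ therefore add up to $2\log(\ell N)+O(1/N)$. Apply Proposition \ref{branch}(i) to the remaining lake intervals and Proposition \ref{branch}(ii) to the river intervals. Letting $N\to\infty$ gives
\[
\sum_V\tau_j(V)=\lim_{N\to\infty}\Biggl(2\log(\ell N)
-\sum_{\substack{t\in r/m+\Z\\0<|t|\leqslant N}}\phi_j\bigl(k(t)\bigr)
-\sum_{\substack{t\in s/m+\Z\\0<|t|\leqslant N}}\phi_j\bigl(k(t)\bigr)\Biggr).
\]
The omitted value $t=0$ belongs to both progressions if the lakes are adjacent, and to neither otherwise. With \eqref{lam} we obtain
\begin{equation}\label{gen}
\Lambda_j\Bigl(\frac rm\Bigr)+\Lambda_j\Bigl(\frac sm\Bigr)+\sum_V\tau_j(V)=2\log\frac\ell2+2\delta\,\phi_j(1).
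\end{equation}
By Lemma \ref{lake}, this is \eqref{one} for $j=1$ and \eqref{two} for $j=2$.
\end{proof}

To illustrate, take $Q=y(18x+7y)$, whose topograph is drawn in \cite[Fig.~1.1]{os}. Here $\ell=18$, $r=7$ and $s=13$. The positive regions along the river have labels $7,9,16,13$ and coordinates
\[
\frac7{18},\qquad\frac1{18},\qquad\frac1{72},\qquad\frac1{234}.
\]
By \eqref{mid}, the three intervals between them have $x_I=18/24$, $18/30$ and $18/34$, matching the edge labels $24$, $30$ and $34$. Their total contribution is $\frac12\log91$. It depends only on the first and last coordinates, which are supplied by \eqref{shore}.

\subsection{Non-square discriminants}

For non-square $D>0$ put $\varepsilon_D:=(t_0+u_0\sqrt D)/2$, where $(t_0,u_0)$ is the least positive solution of $t_0^2-Du_0^2=4$. We need two classical facts. First, $\T$ has no lakes and its river is a single path, infinite in both directions \cite[Lecture 1]{con97}. Second, for primitive $Q$ the stabilizer of $Q$ in $\mathrm{SL}(2,\Z)$ is $\{\pm G^n:n\in\Z\}$, where $G$ has eigenvalues $\varepsilon_D^{\pm1}$ \cite[Chap.~3]{buell}. Working modulo the river period means working modulo $G$.

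\begin{theorem}[{\cite[Thms.~9.2, 9.3]{os}}]\label{nonsq}
Let $\T$ be the topograph of a primitive form of non-square discriminant $D>0$. For $j=1,2$, the sum of $\tau_j(V)$ over all vertices modulo the river period is $2\log\varepsilon_D$.
\end{theorem}

\begin{proof}
Inverting $G$ if necessary, it multiplies $L$ by $\varepsilon_D$ and $M$ by $\varepsilon_D^{-1}$. So it takes a region beside the river, with coordinate $\rho_0$, to a region on the same bank with coordinate $\varepsilon_D^2\rho_0$. The dry edges leaving the river between these two regions make up one period on this bank. Consecutive ones share a region and their branches are disjoint, so they tile the interval between $\rho_0$ and $\varepsilon_D^2\rho_0$. By Proposition \ref{branch}(ii), each of the two banks contributes $\frac12\log\varepsilon_D^2$.
\end{proof}

Scaling $Q$ does not change $\tau_j$. If the coefficients of $Q$ have greatest common divisor $d$, the sum over a shortest period is therefore $2\log\varepsilon_{D/d^2}$.

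\subsection{Variations}

It is asked in \cite{os} whether $W_1$ and $W_2$ are related to known functions. For $0\leqslant\theta\leqslant1$, separate the terms $t=\theta+n$ and $t=\theta-1-n$ with $n\geqslant0$ in \eqref{lam}. Then Lemma \ref{lake} reads
\begin{align*}
W_1(\theta)&=-\log2-\tfrac12\bigl(\psi(\tfrac12+\theta)+\psi(\tfrac32-\theta)\bigr),\\
W_2(\theta)&=3W_1(\theta)-\tfrac12+\tfrac18\bigl(\zeta(3,\tfrac12+\theta)+\zeta(3,\tfrac32-\theta)\bigr),
\end{align*}
with $\psi$ the digamma function and $\zeta$ the Hurwitz zeta function. The first line is Kalinin's identity from \cite{kal2}, and the second settles the case left open there.

The two series also extend to an infinite family. For any $j\geqslant1$ define
\[
\phi_j(x):=\sum_{n=1}^{j}\frac{x^{2n-1}}{2n-1},\qquad
\tau_j(V):=\Bigl|\phi_j\bigl(\sqrt D/e\bigr)+\phi_j\bigl(\sqrt D/f\bigr)+\phi_j\bigl(\sqrt D/g\bigr)\Bigr|,
\]
with $e,f,g$ the outward labels at $V$ in $\T_\star$. This agrees with the earlier definitions for $j=1,2$. The first identity in \eqref{newton} says that $x_I=(x_{I'}+x_{I''})/(1+x_{I'}x_{I''})$, which is the addition law for $\tanh$. The function $\phi_j(\tanh z)$ vanishes at $0$ and has decreasing derivative $1-\tanh^{2j}z$ for $z\geqslant0$, so it is subadditive there. Hence the right side of \eqref{split} is nonnegative, and \eqref{split} holds for all $j$. The limit \eqref{lam} exists since $\phi_j(k)=k+O(k^3)$. The proofs above now give \eqref{gen} and Theorem \ref{nonsq} for every $j\geqslant1$.

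\end{document}
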